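# The real analytic Dolbeault theorem on Hilbert and UMD manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the real analytic Dolbeault isomorphism on every paracompact complex manifold modelled on a Hilbert space of any dimension or on a separable UMD space. No embedding in a Banach space, basis, or approximation property is assumed. As an application, every separable real analytic Hilbert manifold embeds as a closed real analytic submanifold of $\ell^2$, which answers a question of Patyi and Simon. We also show that the isomorphism fails on a domain in $c_0(\Gamma)$ for uncountable $\Gamma$.

## 1. Introduction

All manifolds are paracompact and Hausdorff. Banach bundles are locally trivial, with transition maps analytic in the operator norm. For a real analytic Banach bundle $E\to M$, let $\mathcal A^E$ be its sheaf of real analytic sections.

If $M$ is complex and $E$ is holomorphic, let $E^{p,q}$ be the bundle of $E$-valued $(p,q)$-forms. Let $H^{p,q}_\omega(M,E)$ be the $\bar\partial$-cohomology of global real analytic forms. We say that *the Dolbeault isomorphism holds on $M$* if the canonical map
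$$H^{p,q}_\omega(M,E)\longrightarrow H^q(M,\mathcal O^{E^{p,0}})$$
is bijective for all $E,p,q$.

### Known results

In finite dimensions the isomorphism follows from the work of Cartan [Ca] and Grauert [Gr]. In infinite dimensions its analogue for smooth forms can fail [P1].

Simon [S] proved the real analytic isomorphism on open subsets of Banach spaces with a countable unconditional basis. More generally, he allowed a Schauder basis together with a Runge approximation hypothesis. The strongest extension to manifolds that I know of is the following.

**Theorem (Patyi–Simon [PS, Theorems 1.1(b), 5.1(b)]).** *Suppose $M$ is real analytically isomorphic to a closed split submanifold of an open subset of a real Banach space with a countable unconditional basis. Then $H^q(M,\mathcal A^E)=0$ for all $E$ and $q\ge1$. If $M$ is complex, the Dolbeault isomorphism holds on $M$.*

These results rest on Lempert's holomorphic vanishing theorem [L2]. Patyi [P2, P3] later extended the underlying holomorphic theory to separable spaces with the bounded approximation property. This approach needs $M$ to be embedded in such a space in advance. Patyi and Simon note [PS, §5] that it seems unknown whether all separable real analytic Hilbert manifolds embed in Hilbert space.

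### New results

**Theorem A.** *Let $X$ be a Hilbert space of any dimension, or a separable UMD space. Let $M$ be any real analytic manifold modelled on $X$, and $E\to M$ any real analytic Banach bundle. Then*
$$H^q(M,\mathcal A^E)=0\qquad(q\ge1).$$

**Theorem B.** *The Dolbeault isomorphism holds on every complex manifold modelled on a Hilbert space or on a separable UMD space.*

Separable UMD spaces include $L^p[0,1]$, the Sobolev spaces $W^{k,p}(\mathbb R^n)$ and the Schatten classes $S_p$, for $1<p<\infty$. They also include all closed subspaces and quotients of these, some of which fail the approximation property [Da]. Thus Theorems A and B go beyond the earlier results in three ways: they cover abstract manifolds, model spaces without the approximation property, and nonseparable Hilbert spaces.

Theorem A yields an infinite-dimensional version of the Morrey–Grauert theorem [Mo, Gr].

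**Theorem C.** *Every separable real analytic Hilbert manifold is real analytically isomorphic to a closed submanifold of $\ell^2$.*

**Corollary D.** *Let $Y$ have a countable unconditional basis, and let $N$ be a separable real analytic Hilbert manifold. The conclusions of the Patyi–Simon theorem hold for every closed split real analytic submanifold of an open subset of $Y\times N$.*

The Patyi–Simon theorem is the case where $N$ is a point. Abstract manifolds modelled on $\ell^1$ or $c_0$ are not covered here. Some hypothesis on the model space is necessary:

**Proposition E.** *If $\Gamma$ is uncountable, the complex space $c_0(\Gamma)$ contains a domain $\Omega$ for which $H^{0,1}_\omega(\Omega)\to H^1(\Omega,\mathcal O)$ is not surjective.*

### Method and notation

We do not use pseudoconvex neighborhoods. We construct partitions of unity that agree, up to $O(e^{-k})$ at each real point, with holomorphic maps of size $e^{Ck}$. They solve the Čech equation approximately. We then iterate with $k=1,R,R^2,\dots$. The corrections are exponentially small at real points and at most exponentially large at complex points, so their sum is analytic. This combines the idea of Bernstein's characterization of analytic functions with an iteration of Nash–Moser type.

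The complexification $X_{\mathbb C}$ has the norm $\|x+iy\|=\sup_t\|x\cos t+y\sin t\|$, so real operators keep their norms when complexified. We use freely that a locally bounded Gâteaux holomorphic map is holomorphic [Mu]. Elements of $\ell^1(S)$ are regarded as complex discrete measures on the set $S$.

## 2. Concentration kernels

**Definition.** A *concentration kernel* on a real Banach space $Z$ is a sequence of entire maps $\mu_k:Z_{\mathbb C}\to\ell^1(Z)$, $k\ge1$, with the following properties for some constant $C$.

- **(K1)** For $x\in Z$, $\mu_k(x)$ is a probability measure.
- **(K2)** $\|\mu_k(x+iy)\|\le\exp\big(Ck(1+\|y\|^2)\big)$.
- **(K3)** For each fixed $x\in Z$, $\mu_k(x)\big(\{v:\|v-x\|\ge1\}\big)=O(e^{-k})$.

No uniformity in $x$ is required in (K3). By the identity theorem, $\mu_k(z)(Z)=1$ for all complex $z$. The three lines theorem, applied to $\lambda\mapsto\mu_k(x+\lambda y/\|y\|)$ on $0\le\operatorname{Im}\lambda\le1$, gives
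$$\|\mu_k(x+iy)\|\le e^{2Ck\|y\|}\qquad(\|y\|\le1).\tag{2.1}$$

**Proposition 2.1.** *Every Hilbert space $Z=\ell^2(\Gamma)$ has a concentration kernel.*

*Proof.* For $t\in\mathbb C$ define elements of $\ell^1(\mathbb Z)$ by
$$\sigma_t(n)=\pi^{-1/2}\int_{n-1/2}^{n+1/2}e^{-(s-t)^2}ds,\qquad m_t=e^{-t^2}\delta_0+(1-e^{-t^2})\sigma_t.$$
They are entire in $t$, and are probability measures for real $t$. We have $\|\sigma_t\|\le e^{(\operatorname{Im}t)^2}$ and
$$|e^{-t^2}|+|1-e^{-t^2}|=|e^{-t^2}|\big(1+|e^{t^2}-1|\big)\le e^{|t|^2-\operatorname{Re}(t^2)}=e^{2(\operatorname{Im}t)^2}.$$
Hence $\|m_t\|\le e^{3(\operatorname{Im}t)^2}$. Also $\|m_t-\delta_0\|=O(|t|^2)$ on bounded sets.

For $z\in Z_{\mathbb C}$ and finite $S\subset\Gamma$, let $m^S_z=\bigotimes_{\gamma\in S}m_{z_\gamma}$, a measure on $\mathbb Z^S\subset Z$. Its norm is at most $e^{3\|\operatorname{Im}z\|^2}$. For $S\subset S'$,
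$$\|m^{S'}_z-m^S_z\|\le e^{3\|\operatorname{Im}z\|^2}\sum_{\gamma\notin S}\|m_{z_\gamma}-\delta_0\|.$$
So the $m^S_z$ converge, uniformly on compact sets, to an entire map $z\mapsto\mathbf m_z\in\ell^1(Z)$ with the same norm bound. For real $x$, $\mathbf m_x$ is a probability measure with marginals $m_x^S$.

Put $\lambda=\sqrt{8k}$, and let $\mu_k(z)$ be the image of $\mathbf m_{\lambda z}$ under $n\mapsto n/\lambda$. Then (K1) and (K2) hold.

Let $K_0=\pi^{-1/2}\int_{\mathbb R} e^{-s^2+(|s|+1/2)^2/4}ds$. For real $t$,
$$\sum_n e^{(n-t)^2/4}m_t(n)\le1+K_0(1-e^{-t^2})\le e^{K_0\min(1,t^2)}.$$
By Markov's inequality, the mass in (K3) is at most
$$\exp\Big(-2k+K_0\sum_\gamma\min(1,8kx_\gamma^2)\Big).$$
The sum is $o(k)$ by dominated convergence. This proves (K3). ∎

By [Bu, Bo], $Z$ is UMD if and only if the periodic Hilbert transform is bounded on $L^2(\mathbb T;Z)$. Let $\beta\ge1$ bound its norm. The same bound holds for $\ell^2(Z)$ by Fubini's theorem. It also holds for each quotient $F$ of $Z$, since $L^2(\mathbb T;Z)\to L^2(\mathbb T;F)$ is a quotient map.

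The next lemma uses a known link between this bound and plurisubharmonic functions; see Osękowski–Yaroslavtsev [OY].

**Lemma 2.2.** *Let $F$ be a finite-dimensional real normed space with Hilbert transform bound $\beta$. There is an entire function $g$ on $F_{\mathbb C}$ such that $g\ge0$ on $F$, $\int_Fg=1$, and*
$$|g(x+iy)|\le K_F\exp\big(2\beta^2\|y\|^2-\|x\|^2/2\big).$$

*Proof.* Let $\varphi(x+iy)=\beta^2\|y\|^2-\|x\|^2$, and put
$$u(z)=\inf_f\frac1{2\pi}\int_0^{2\pi}\varphi(f(e^{it}))\,dt.$$
The infimum is over $F_{\mathbb C}$-valued maps $f$, holomorphic near the closed unit disc, with $f(0)=z$. Poletsky's theorem [Po] says that this envelope of a continuous function is plurisubharmonic or identically $-\infty$. Clearly $u\le\varphi$. If $f(0)=0$, then $-\operatorname{Re}f$ is the Hilbert transform of $\operatorname{Im}f$, so the integral is nonnegative. Hence $u(0)=0$.

Mollifying $u$ gives a smooth plurisubharmonic function $\tilde u$ with $\tilde u(z)\le\sup_{\|w\|\le1}\varphi(z+w)$. By [Hö, Theorem 4.4.4], for any smooth plurisubharmonic $\tilde u$ on $\mathbb C^n$ there is an entire $h\not\equiv0$ with
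$$\int|h|^2e^{-\tilde u}(1+|z|^2)^{-3n}<\infty.$$
The submean inequality on balls of radius $1$ gives
$$|h(z)|^2\le K(1+|z|^2)^{3n}\exp\Big(\sup_{\|w\|\le2}\varphi(z+w)\Big)\le K'e^{2\beta^2\|y\|^2-\|x\|^2/2}.$$
Take for $g$ a suitable positive multiple of $h(z)\overline{h(\bar z)}$. ∎

**Proposition 2.3.** *Every separable UMD space $Z$ has a concentration kernel.*

*Proof.* Assume $Z\ne0$, and let $(v_l)$ be dense in $Z$. By Hahn–Banach there is a quotient map $Q_n:Z\to F_n$, with $0<\dim F_n<\infty$, which preserves the distances between $v_1,\dots,v_n$. Partition $F_n$ into Borel sets $S_{n,l}$, $l\le n$, so that on $S_{n,l}$ the point $Q_nv_l$ is a nearest one among $Q_nv_1,\dots,Q_nv_n$.

Let $g_n$ be given by Lemma 2.2 for $F_n$. With $\lambda=32\sqrt k$, put
$$\mu_{n,k}(z)=\sum_{l\le n}\Big(\int_{S_{n,l}}\lambda^{\dim F_n}g_n\big(\lambda(Q_nz-w)\big)\,dw\Big)\delta_{v_l}.$$
This map is entire and satisfies (K1). For a constant $K_n$ independent of $k$,
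$$\|\mu_{n,k}(x+iy)\|\le K_ne^{2\beta^2\lambda^2\|y\|^2},\qquad\int_{\|w\|\ge\lambda/8}g_n(w)\,dw\le K_ne^{-4k}.$$

Fix $x\in Z$, and let $n$ be so large that $\|x-v_i\|<1/8$ for some $i\le n$. Suppose $w\in S_{n,l}$ and $\|w-Q_nx\|<1/8$. Then $\|w-Q_nv_l\|\le\|w-Q_nv_i\|<1/4$. Hence $\|v_l-v_i\|<1/2$, and so $\|v_l-x\|<1$. It follows that
$$\mu_{n,k}(x)\big(\{v:\|v-x\|\ge1\}\big)\le K_ne^{-4k}.$$
Choose $n(k)\to\infty$ so slowly that $K_{n(k)}\le K_1e^k$. Then $\mu_k=\mu_{n(k),k}$ satisfies (K1)–(K3). ∎

## 3. Uniform coordinates

Sections 3–5 prove Theorem A. Put $Z=\ell^2(X)$. By Section 2 it has a concentration kernel $(\mu_k)$, with some constant $C$. This is the only property of $X$ that we use.

We may assume that $M$ is connected. We may also assume that $E$ has complex fibers, since $\mathcal A^{E\otimes\mathbb C}=\mathcal A^E\oplus\mathcal A^E$.

Fix $q\ge1$ and a class in $H^q(M,\mathcal A^E)$. Represent it by a Čech cocycle $(\xi_{\alpha_0\dots\alpha_q})$ on a locally finite open cover $(O_\alpha)$. Choose closed sets $G_\alpha\subset O_\alpha$ that cover $M$.

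### Norms and charts

Take local trivializations $t_i$ of a Banach bundle and a subordinate locally finite continuous partition of unity $(\lambda_i)$. The formula
$$|e|^2=\sum_i\lambda_i(x)\|t_ie\|^2$$
defines a norm on the fiber over $x$. In any trivialization near a point $p$, the ratio of the norms over $x$ and over $p$ tends uniformly to $1$ as $x\to p$.

Give $TM$ and $E$ such norms. Each $T_pM$ is then isometric to a closed subspace of $Z$. Multiply the norm of $E$ by a positive continuous function so that
$$|\xi_{\alpha_0\dots\alpha_q}|\le1\quad\text{on }G_{\alpha_0}\cap\dots\cap G_{\alpha_q}.\tag{3.1}$$
This is possible because the maximum of these quantities is locally bounded.

Let $d$ be the length distance of the norm on $TM$, as in [Pa]. Each $p$ has a neighborhood $W$ with a chart $\kappa$ onto an open subset of a closed subspace of $Z$, and a trivialization $\tau$ of $E$, such that
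$$\tfrac12d(x,y)\le\|\kappa(x)-\kappa(y)\|\le2d(x,y),\qquad\tfrac12|e|\le\|\tau e\|\le2|e|.\tag{3.2}$$

To see this, arrange that $\kappa(p)=0$ and that $d\kappa$ and $\tau$ are isometric at $p$. For small $r$, the set $\{\|\kappa\|\le2r\}$ is closed in $M$, and on it both maps distort norms by a factor of at most $2$. Take $W=\{\|\kappa\|<r\}$. Straight segments give the first inequality. For the second, a path between points of $W$ either stays in $\{\|\kappa\|<2r\}$ or has length at least $r$. The same argument shows that $d$ is a metric inducing the topology of $M$.

We choose a locally finite atlas $(W_j,\kappa_j,\tau_j)_{j\in J}$ satisfying (3.2), and numbers $\varepsilon_j>0$, such that with $\ell_j(x)=d(x,M\setminus W_j)$,
$$M=\bigcup_j\{\ell_j\ge3\varepsilon_j\}.\tag{3.3}$$
Here $d(x,\emptyset)=\infty$. To obtain (3.3), start with any locally finite atlas $(W_i')$ satisfying (3.2). The function $h(x)=\min\big(1,\sup_id(x,M\setminus W'_i)\big)$ is positive and $1$-Lipschitz. For $j=(i,n)$, $n\ge0$, take
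$$W_j=W_i'\cap\{2^{-n-2}<h<2^{-n+1}\},\qquad\varepsilon_j=2^{-n-4}.$$
This family is locally finite. If $2^{-n-1}<h(x)\le2^{-n}$, then $\ell_{(i,n)}(x)\ge2^{-n-2}$ for some $i$, which gives (3.3).

Let $X_j\subset Z$ be the target space of $\kappa_j$, and put $F_j=\{\ell_j\ge\varepsilon_j\}$.

### A slowly varying scale

For $p\in M$, the sets $J_p=\{j:p\in F_j\}$ and $A_p=\{\alpha:p\in G_\alpha\}$ are finite. Choose $r_p\in(0,1]$ so small that, with $N_p=\{x:d(x,p)<r_p\}$, the following hold.

- **(R1)** $N_p$ meets $F_j$ only if $j\in J_p$, and in that case $N_p\subset W_j$. It meets $G_\alpha$ only if $\alpha\in A_p$, and in that case $N_p\subset O_\alpha$.
- **(R2)** $4|J_p|\,r_p\le\varepsilon_j$ for $j\in J_p$.
- **(R3)** For $i,j\in J_p$ and $\alpha_0,\dots,\alpha_q\in A_p$, the maps
$$\kappa_i\circ\kappa_j^{-1},\qquad(\tau_j\tau_i^{-1})\circ\kappa_j^{-1},\qquad(\tau_j\xi_{\alpha_0\dots\alpha_q})\circ\kappa_j^{-1}$$
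are defined on the ball of radius $2r_p$ about $\kappa_j(p)$ in $X_j$. They extend holomorphically to the corresponding complex ball. The first extension is $5$-Lipschitz, and the other two are bounded by $5$.

Condition (R3) can be met because, by (3.1) and (3.2), the relevant derivative and values have norm at most $4$ at $\kappa_j(p)$.

Define
$$\rho(a)=\frac1{200}\sup_p\big(r_p-d(a,p)\big),\qquad D_a(r)=\{x:d(x,a)<r\rho(a)\}.$$
The function $\rho$ is positive and $\frac1{200}$-Lipschitz. In particular,
$$0.98<\rho(b)/\rho(a)<1.02\qquad(b\in D_a(3)).\tag{3.4}$$

For each $a$, choose $p(a)$ with $d(a,p(a))+100\rho(a)<r_{p(a)}$. Then $D_a(100)\subset N_{p(a)}$. Choose also $j(a)$ with $a\in F_{j(a)}$, and put
$$\zeta_a=\frac{\kappa_{j(a)}-\kappa_{j(a)}(a)}{\rho(a)},\qquad\tau_a=\tau_{j(a)}.$$
Let $\mathbb B_a(r)$ be the open ball of radius $r$ about $0$ in $(X_{j(a)})_{\mathbb C}$.

The map $z\mapsto\kappa_{j(a)}(a)+\rho(a)z$ sends $\mathbb B_a(12)$ into the complex ball of (R3) for $p=p(a)$. This gives two facts.

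- **(G1)** For $j\in J_{p(a)}$, the map $\kappa_j\circ\zeta_a^{-1}$ extends to a holomorphic $5\rho(a)$-Lipschitz map $\kappa_{ja}$ on $\mathbb B_a(12)$. Thus $\|\operatorname{Im}\kappa_{ja}\|\le60\rho(a)$.
- **(G2)** For $b\in D_a(3)$, the map $\zeta_b\circ\zeta_a^{-1}$ extends to a holomorphic map $\mathbb B_a(1)\to\mathbb B_b(12)$. The map $(\tau_a\tau_b^{-1})\circ\zeta_a^{-1}$ extends holomorphically to $\mathbb B_a(1)$ with norm at most $5$.

For (G2), note that $j(b)\in J_{p(a)}$ by (R1), and that $(6+5)\rho(a)/\rho(b)<12$ by (3.4).

## 4. Almost holomorphic partitions of unity

**Proposition 4.1.** *There are a constant $C_1$, a function $K:M\to[1,\infty)$, probability measures $\psi_k(x)\in\ell^1(M)$, and holomorphic maps $\psi_k^a:\mathbb B_a(12)\to\ell^1(M)$ such that, for all $k\ge1$ and $a,x\in M$:*

1. *$\psi_k(x)$ is carried by $D_x(1/75)$;*
2. *$\|\psi_k^a\|\le e^{C_1k}$ on $\mathbb B_a(12)$;*
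3. *$\|\psi_k^a(\zeta_a(x))-\psi_k(x)\|\le K(x)e^{-k}$ whenever $x\in D_a(1)$.*

The point is that $C_1$ and $K(x)$ do not depend on $a$. No regularity of $K$ or of $x\mapsto\psi_k(x)$ is needed.

*Proof.* We suppress $k$ in the auxiliary objects.

**Step 1: one chart and one scale.** Fix $j\in J$ and $s>0$. For $v\in Z$, let $\pi_{j,s}(v)$ be a point $b\in W_j$ with $\|4\kappa_j(b)/s-v\|<1$ if there is one, and any point of $M$ otherwise. Define the entire map
$$\nu_{j,s}(z)=(\pi_{j,s})_*\,\mu_k(4z/s)\in\ell^1(M),\qquad z\in(X_j)_{\mathbb C}.$$
If $x\in W_j$ and $\|v-4\kappa_j(x)/s\|<1$, then $d(\pi_{j,s}(v),x)<s$ by (3.2).

Let $\nu^*_{j,s}(x)$ be the probability measure obtained from $\nu_{j,s}(\kappa_j(x))$ by moving to $x$ all mass at distance at least $s$ from $x$. By (K3), for fixed $j,s,x$,
$$\|\nu_{j,s}(\kappa_j(x))-\nu^*_{j,s}(x)\|=O(e^{-k}).\tag{4.1}$$

**Step 2: choosing the chart.** For $x\in W_j$ put
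$$\chi_j^*(x)=\nu^*_{j,\varepsilon_j}(x)\big(\{\ell_j\ge2\varepsilon_j\}\big),$$
and put $\chi_j^*=0$ off $W_j$. Then $\chi_j^*=0$ off $F_j$, and $\chi_j^*=1$ on $\{\ell_j\ge3\varepsilon_j\}$. Order $J$ linearly. By (3.3), the nonnegative functions
$$\theta_j^*=\chi_j^*\prod_{i<j}(1-\chi_i^*)$$
sum to $1$.

**Step 3: choosing the scale.** For $m\in\mathbb Z$ and $x\in W_j$, put
$$s_m=2^{-m}/100,\qquad\omega^*_{j,m}(x)=\nu^*_{j,s_m}(x)\big(\{\rho>2^{-m}\}\big).$$
This number is $0$ if $2^m\rho(x)\le3/4$, and $1$ if $2^m\rho(x)\ge5/4$. At most one $m$ falls in neither case. So the differences $\omega^*_{j,m}(x)-\omega^*_{j,m-1}(x)$ are nonnegative and sum to $1$. They vanish unless
$$\tfrac25\rho(x)<2^{-m}<\tfrac43\rho(x).\tag{4.2}$$
Therefore
$$\psi_k(x)=\sum_{j,m}\theta_j^*(x)\big(\omega^*_{j,m}(x)-\omega^*_{j,m-1}(x)\big)\nu^*_{j,s_m}(x)\tag{4.3}$$
is a probability measure satisfying (1).

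**Step 4: the holomorphic models.** Fix $a$ and let $p=p(a)$. The set
$$I_a=\{m:\rho(a)/4<2^{-m}<2\rho(a)\}$$
has at most three elements. For $x\in D_a(1)$, formula (4.3) is unchanged if all chart indices are restricted to $J_p$ and $m$ is restricted to $I_a$. This follows from (R1), (3.4) and (4.2).

Define $\psi_k^a(z)$ by this restricted formula, with every $\nu^*_{j,s}(x)$ replaced by $\nu_{j,s}(\kappa_{ja}(z))$. Write $\chi_j,\theta_j,\omega_{j,m}$ for the resulting holomorphic coefficients.

For $s=\varepsilon_j$, the argument of $\mu_k$ has imaginary part of norm at most $240\rho(a)/\varepsilon_j\le1/|J_p|$, by (G1) and (R2). Since the total mass is $1$, (2.1) gives
$$1\le|\chi_j|+|1-\chi_j|\le e^{2Ck/|J_p|}.$$
By induction on the number of factors,
$$\sum_{j\in J_p}|\theta_j|\le\prod_{j\in J_p}\big(|\chi_j|+|1-\chi_j|\big)\le e^{2Ck}.$$

For $s=s_m$ or $s_{m-1}$ with $m\in I_a$, the imaginary part has norm at most $240\rho(a)/s\le10^5$. By (K2), the corresponding measures and coefficients $\omega$ are bounded by $L^k$, where $L=e^{C(1+10^{10})}$. Hence $\|\psi_k^a\|\le6e^{2Ck}L^{2k}$, which proves (2).

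Finally, fix $x$, and let $a$ vary subject to $x\in D_a(1)$. Since $\kappa_{ja}(\zeta_a(x))=\kappa_j(x)$, the value $\psi_k^a(\zeta_a(x))$ depends on $a$ only through the pair $(J_{p(a)},I_a)$. Only finitely many such pairs occur, by (3.4) and because $J_{p(a)}\subset\{j:x\in W_j\}$. For each pair, the formula is a fixed polynomial expression in finitely many probability measures. So (4.1) gives (3). ∎

## 5. Proofs of Theorems A and B

### Norms on cochains

We use ordered Čech cochains on the cover $V_a=D_a(1)$, $a\in M$. For a tuple $\mathbf a$, let $V_{\mathbf a}$ be the corresponding intersection.

Let $f$ be a section of $E$ over an open set $V$. Suppose that for each $x\in V$ there is a holomorphic map $f^x$ on $\mathbb B_x(1)$, necessarily unique, with
$$f^x(\zeta_x(y))=\tau_xf(y)\qquad\text{for all }y\in V\cap D_x(1/2).$$
Then put $\|f\|=\sup_{x\in V}\sup_{\mathbb B_x(1)}\|f^x\|$. Otherwise put $\|f\|=\infty$.

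This norm is subadditive and does not increase under restriction. A section of finite norm is real analytic and satisfies $|f(x)|\le2\|f\|$.

For a cochain $c$, put
$$\|c\|=\sup_{\mathbf a}\|c_{\mathbf a}\|,\qquad|c|(y)=\sup\{|c_{\mathbf a}(y)|:y\in V_{\mathbf a}\}.$$

Choose $\alpha(a)$ with $a\in G_{\alpha(a)}$. By (R1), $V_a\subset O_{\alpha(a)}$, so $\xi$ restricts to a cocycle $c_0$ on $(V_a)$. If $x\in V_{a_0\dots a_q}$, then each $a_l$ lies in $D_x(3)$, and so $\alpha(a_l)\in A_{p(x)}$. By (R3),
$$\|c_0\|\le5.$$
We must show that $c_0$ is the coboundary of a real analytic cochain.

### Approximate solutions

**Proposition 5.1.** *There is a constant $C_2$ with the following property. For every $q$-cocycle $c$ with $\|c\|<\infty$ and every integer $k\ge1$, there is a $(q-1)$-cochain $u$ such that, for all $y\in M$,*
$$\|u\|\le e^{C_2k}\|c\|,\tag{5.1}$$
$$|u|(y)\le|c|(y)+14K(y)e^{-k}\|c\|,\tag{5.2}$$
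$$|c-\delta u|(y)\le14(q+1)K(y)e^{-k}\|c\|.\tag{5.3}$$

*Proof.* Fix $\mathbf a=(a_0,\dots,a_{q-1})$ with $V=V_{\mathbf a}\ne\emptyset$. By (3.4), if $x,y\in V$, then both $x$ and $a_0$ lie in $D_y(3)$.

For each $b\in M$ we define a section $P_b$ over $V$. If $V\cap D_b(1/50)$ is empty, put $P_b=0$. Otherwise choose a point $x_b$ in this set. Let $T_b$ be the Taylor polynomial of degree $k-1$ of $(c_{b\mathbf a})^{x_b}$ at $0$, and define $P_b$ by
$$\tau_{x_b}P_b(y)=T_b(\zeta_{x_b}(y)),\qquad y\in V.$$
Cauchy's estimates bound $T_b$ by $12^k\|c\|$ on $\mathbb B_{x_b}(12)$. Applying (G2) at each $y\in V$ gives
$$\|P_b\|\le5\cdot12^k\|c\|.$$

Set
$$u_{\mathbf a}(y)=\sum_b\psi_{4k}^{a_0}(\zeta_{a_0}(y))(b)\,P_b(y).$$
Fix $y\in V$. In the coordinate $\zeta_y$, the weights extend by (G2) to a holomorphic $\ell^1(M)$-valued map on $\mathbb B_y(1)$, bounded by $e^{4C_1k}$. The maps $P_b^y$ are uniformly bounded there. So the extended series converges uniformly on compact sets to a bounded holomorphic map, and
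$$\|u_{\mathbf a}\|\le5\cdot12^ke^{4C_1k}\|c\|.$$
This proves (5.1).

We compare $u$ with the possibly discontinuous cochain
$$w_{\mathbf a}(y)=\sum_b\psi_{4k}(y)(b)\,c_{b\mathbf a}(y).$$
Only $b\in D_y(1/75)$ occur. For these $b$ we have $y\in D_b(1/50)$, so the terms are defined. Since $\psi_{4k}(y)$ is a probability measure and $c$ is a cocycle,
$$\delta w=c,\qquad|w|(y)\le|c|(y).\tag{5.4}$$

For the same $b$, the point $x_b$ is defined, and $d(x_b,y)<\rho(b)/25<\rho(x_b)/20$. Thus $\|\zeta_{x_b}(y)\|<1/10$. The Taylor remainder estimate gives
$$|P_b(y)-c_{b\mathbf a}(y)|\le4\cdot10^{-k}\|c\|.$$
Using Proposition 4.1(3) and $12<e^3$, we get
$$|u-w|(y)\le\big(10\cdot12^kK(y)e^{-4k}+4\cdot10^{-k}\big)\|c\|\le14K(y)e^{-k}\|c\|.$$
Together with (5.4), this proves (5.2) and (5.3). ∎

### A convergence lemma

**Lemma 5.2.** *Let $g_n$ be holomorphic maps from a ball $\mathbb B(r)$ about $0$ in a complexified Banach space to a complex Banach space. Let $k_n$ be strictly increasing positive integers, and let $B,\eta>0$. Suppose $\|g_n\|\le e^{Bk_n}$ on $\mathbb B(r)$, and*
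$$\limsup_n k_n^{-1}\log\|g_n(x)\|\le-\eta$$
*at every real $x\in\mathbb B(r)$. Then $\sum g_n$ converges pointwise to a holomorphic map on a smaller ball $\mathbb B(r')$.*

*Proof.* Let $z=x+iy$, with $y\ne0$ and $\|z\|<r'<r/2$. The functions
$$\lambda\mapsto k_n^{-1}\log\big\|g_n(x+\lambda y/\|y\|)\big\|$$
are subharmonic (or $\equiv-\infty$) near $|\lambda|\le r/2$, and bounded above by $B$. Let $\omega$ be the harmonic measure of the diameter of the upper half of this disc, seen from $i\|y\|$. Fatou's lemma gives
$$\limsup_nk_n^{-1}\log\|g_n(z)\|\le-\eta\omega+B(1-\omega).$$
Since $\omega\to1$ as $\|y\|\to0$, the right side is at most $-\eta/2$ if $r'$ is small enough.

By Hartogs' lemma [Hö, Theorem 1.6.13], the series converges locally uniformly on the intersection of $\mathbb B(r')$ with each complex line. Its sum $g$ is therefore Gâteaux holomorphic.

The relatively closed sets $\{z:\sum\|g_n(z)\|\le N\}$, $N\in\mathbb N$, cover $\mathbb B(r')$. By Baire's theorem, $g$ is bounded, and hence holomorphic, on a nonempty open subset. Zorn's theorem [Z] says that a Gâteaux holomorphic map on a connected open subset of a Banach space is holomorphic everywhere if it is holomorphic near one point. This completes the proof. ∎

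### Proof of Theorem A

Choose $C_3$ with $1+(q+1)e^{C_2k}\le e^{C_3k}$ for all $k\ge1$. Choose an integer $R\ge1+2C_3$, and put $k_n=R^n$ for $n\ge0$.

Starting from $c_0$, let $u_n$ be given by Proposition 5.1 for $c=c_n$ and $k=k_n$, and put
$$c_{n+1}=c_n-\delta u_n.$$
Each $c_n$ is a cocycle on the same cover. By (5.1),
$$\|c_n\|\le5e^{C_3(k_0+\dots+k_{n-1})}\le5e^{k_n/2},\qquad\|u_n\|\le5e^{(C_2+1)k_n}.\tag{5.5}$$
Put $K'(y)=70(q+1)K(y)$. Then (5.3), followed by (5.2), gives
$$|c_{n+1}|(y)\le K'(y)e^{-k_n/2}\quad(n\ge0),\qquad|u_n|(y)\le2K'(y)e^{-k_n/(2R)}\quad(n\ge1).\tag{5.6}$$
So $u=\sum u_n$ converges pointwise, and $\delta u=c_0$.

Fix $\mathbf a$ and $x\in V_{\mathbf a}$. By (5.5) and (5.6), the maps $g_n=((u_n)_{\mathbf a})^x$ satisfy the hypotheses of Lemma 5.2 on a small ball, with $\eta=1/(2R)$. Hence $u_{\mathbf a}$ is real analytic near $x$. The class of $\xi$ therefore vanishes. ∎

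### Proof of Theorem B

Real analytic $\bar\partial$-closed forms of type $(p,q)$, $q\ge1$, locally have real analytic $\bar\partial$-primitives [L1, Proposition 3.2]. Thus
$$0\to\mathcal O^{E^{p,0}}\to\mathcal A^{E^{p,0}}\xrightarrow{\bar\partial}\mathcal A^{E^{p,1}}\xrightarrow{\bar\partial}\cdots$$
is exact. Theorem A, applied to the underlying real manifold, shows that this resolution is acyclic. The abstract de Rham theorem gives the result, as in [S, PS]. ∎

## 6. The embedding theorem

We use Kurzweil's theorem [Ku]: a continuous real function on an open subset of a separable Hilbert space is a uniform limit of real analytic functions. The notation in this section is independent of Sections 3–5.

### Proof of Theorem C

Let $H$ be the model space. Choose a countable locally finite atlas $\kappa_j:U_j\to H$, $j\in J$, and closed sets $A_j\subset U_j$ covering $M$. By Urysohn's lemma and Kurzweil's theorem, there are real analytic functions $h_j:U_j\to(-\infty,2)$ such that $h_j>1$ on $A_j$ and $\{h_j\ge0\}$ is closed in $M$.

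**Step 1: a Cousin problem.** In the Hilbert manifold $N=M\times(0,\infty)$, put
$$N_j=U_j\times(0,\infty),\qquad T_j=\{(x,t)\in N_j:t\le h_j(x)\}.$$
The $T_j$ form a locally finite family of closed subsets of $N$. On $N_j\setminus T_j$ define
$$f_j=\Big(\log(t-h_j),\ \frac{\kappa_j}{t-h_j}\Big)\in\mathbb R\oplus H.$$

For finite $S\subset J$, the sets
$$O_S=\bigcap_{j\in S}N_j\setminus\bigcup_{j\notin S}T_j$$
form an open cover of $N$, where an empty intersection means $N$. Let $\mathcal H=\ell^2(J;\mathbb R\oplus H)$. The maps
$$c_{SS'}=\big((1_S(j)-1_{S'}(j))f_j\big)_{j\in J}$$
form an $\mathcal H$-valued real analytic $1$-cocycle on this cover.

The first Čech cohomology of a cover injects into sheaf cohomology. So Theorem A gives real analytic maps $w_S:O_S\to\mathcal H$ with $w_{S'}-w_S=c_{SS'}$.

Write the $j$th component of $w_S$ as $(\alpha_{Sj},\beta_{Sj})$. On $O_S$ define
$$(g_j,G_j)=\begin{cases}e^{\alpha_{Sj}}\,(1,\ \beta_{Sj}),&j\notin S,\\ e^{\alpha_{Sj}}\big(t-h_j,\ \kappa_j+(t-h_j)\beta_{Sj}\big),&j\in S.\end{cases}$$
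The relation $w_{S'}-w_S=c_{SS'}$ says that these definitions agree on overlaps.

The map $\Phi=(g_j-1,G_j)_j:N\to\mathcal H$ is real analytic. Indeed, $S$ is finite, and $(\alpha_j,\beta_j)_j\mapsto(e^{\alpha_j}-1,e^{\alpha_j}\beta_j)_j$ is a real analytic self-map of $\mathcal H$.

By construction, $g_j(x,t)=0$ exactly when $x\in U_j$ and $t=h_j(x)$. At such a point,
$$\partial_tg_j(x,t)>0,\qquad\kappa_j(x)=\frac{G_j(x,t)}{\partial_tg_j(x,t)}.\tag{6.1}$$

**Step 2: the embedding.** Let $\mathcal W$ be the Sobolev space $W^{3,2}([1,2];\mathcal H)$. It is a separable Hilbert space, continuously included in $C^2([1,2];\mathcal H)$. Define
$$F:M\to\mathcal W,\qquad F(x)=\Phi(x,\cdot)|_{[1,2]}.$$
By compactness of $[1,2]$, near each point of $M$ the map $\Phi$ has a bounded holomorphic extension to the product of a complex ball and a complex neighborhood of $[1,2]$. Hence $F$ is real analytic.

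Fix $x_0\in M$ and $j$ with $x_0\in A_j$. For $w\in\mathcal W$, write the $j$th component of $w$ as $(g^w-1,G^w)$. By (6.1) and the implicit function theorem, for $w$ in a neighborhood $\mathcal U$ of $F(x_0)$, the function $g^w$ has a simple zero $t(w)\in(1,2)$ that is $C^1$ in $w$. Hence
$$\Lambda(w)=\frac{G^w(t(w))}{(g^w)'(t(w))}$$
defines a $C^1$ map $\mathcal U\to H$. The description of the zeros of $g_j$ and (6.1) show that
$$F^{-1}(\mathcal U)\subset U_j,\qquad\Lambda\circ F=\kappa_j\quad\text{on }F^{-1}(\mathcal U).$$

So $F$ is a homeomorphism onto its image, and its differential has a bounded left inverse at every point. By the analytic inverse function theorem, $F$ is a real analytic isomorphism onto a submanifold of $\mathcal W$. This submanifold is closed in some open set $\Omega\subset\mathcal W$.

If $\Omega=\mathcal W$, we are done. Otherwise, Kurzweil's theorem gives a real analytic function $\phi$ on $\Omega$ with $\phi\ge1/\operatorname{dist}(\cdot,\mathcal W\setminus\Omega)$. Then $(F,\phi\circ F)$ is a closed embedding into $\mathcal W\oplus\mathbb R\cong\ell^2$. ∎

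### Proof of Corollary D

By Theorem C, $Y\times N$ is a closed split submanifold of $Y\oplus\ell^2$, which has a countable unconditional basis. So the given manifold is a closed split submanifold of an open subset of $Y\oplus\ell^2$, and the Patyi–Simon theorem applies. ∎

## 7. Proof of Proposition E

We use the fact that analytic functions on $c_0(\Gamma)$ locally depend on countably many coordinates. The same fact underlies Josefson's counterexample to the Levi problem [Jo].

Work in $X=c_0(\Gamma)\oplus\mathbb C\cong c_0(\Gamma)$, with coordinates $(x,t)$. The open balls $B_\gamma$ of radius $1/2$ about the unit vectors $e_\gamma$ are disjoint. Let $B$ be their union, and define $f(x)=x_\gamma$ on $B_\gamma$. Put
$$\Omega_1=B\times\mathbb C,\qquad\Omega_2=c_0(\Gamma)\times(\mathbb C\setminus\{0\}),\qquad\Omega=\Omega_1\cup\Omega_2.$$
The open set $\Omega$ is connected. The function $f(x)/t$ on $\Omega_1\cap\Omega_2$ defines a class in $H^1(\Omega,\mathcal O)$.

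Suppose this class comes from $H^{0,1}_\omega(\Omega)$. Then it vanishes in $H^1(\Omega,\mathcal A)$, so $f/t=u_2-u_1$ with $u_i$ real analytic on $\Omega_i$. The functions $f+tu_1$ and $tu_2$ glue to a real analytic function $F$ on $\Omega$, with $F(x,0)=f(x)$ on $B$. Let $\partial_\gamma$ be the real directional derivative along $e_\gamma$. Then
$$\partial_\gamma F=1\quad\text{on }B_\gamma\times\{0\},\qquad\text{for every }\gamma\in\Gamma.\tag{7.1}$$

As a real space, $X$ is isomorphic to $c_0(\Gamma';\mathbb R)$, with the $e_\gamma$ among its unit vectors. For a bounded $m$-linear form $A$ on this space, averaging over independent random signs in each argument gives
$$\sum_{\gamma_1,\dots,\gamma_m\in\Gamma'}|A(e_{\gamma_1},\dots,e_{\gamma_m})|^2\le\|A\|^2.$$
So only countably many indices occur in the Taylor series of $F$ at a fixed point. For any other $\gamma\in\Gamma$, the function $\partial_\gamma F$ vanishes near that point, and hence on all of $\Omega$. This contradicts (7.1). ∎
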